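\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[comma,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\IND}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\itshape}}
\makeatother
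\numberwithin{equation}{section}

\begin{document}

\title{Approximating non-linear filters with measurable drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we study the conditional law of a diffusion observed in white noise, and bound its Wasserstein distance on path space from the Gaussian law obtained by dropping the drift $b$. If $b$ is bounded and measurable, we couple the two laws so that the paths stay within $C\|b\|_\infty\min(T,1/\alpha)$ of each other, for every horizon $T$, signal-to-noise ratio $\alpha$ and observation. This is optimal up to the absolute constant $C$. From it we derive a bound for arbitrary locally bounded drifts, which becomes explicit under the usual one-sided growth condition. For the smooth sublinear drifts considered by Chiarini, Cipriani and Conforti, whose estimates grow at least like $T\log T$, we find the optimal dependence on $T$: it is either constant or a power of $\log T$.
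\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conditional law of a diffusion given a noisy observation of its trajectory is rarely computable outside the linear Gaussian case, and it is customary to replace it by the solution of a linear problem. The resulting error has mostly been studied in asymptotic regimes and at fixed times: see \citet{KBS} and \citet{Pic86,Pic88} for small observation noise, and \citet{SB} for weakly non-linear systems.

A non-asymptotic estimate for the whole trajectory was obtained by \citet{CCC} through Stein's method. They consider a one-dimensional signal whose drift $b$ is of class $C^2$ and satisfies
\begin{equation}\label{eq:smooth}
|b'(x)|\le K(1+|x|)^{-\gamma},\qquad |b''(x)|\le M,\qquad\text{for some }\gamma\in(0,1).
\end{equation}
Their Theorems 2.1 and 2.2 bound the $1$-Wasserstein distance, for the supremum norm, between the conditional laws with and without drift. The bounds involve $K$ and $M$, and they grow at least like $T\log T$ in the time horizon. To our knowledge they have not been improved since. Uniform couplings between a strongly log-concave measure and a perturbation of it are known when the logarithm of the density is Lipschitz, see \citet{KMP}. In the filtering problem this again asks for two derivatives of $b$.

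Here we show that no derivative of $b$ is needed, that its growth need not be sublinear, and that the polynomial dependence on $T$ can be removed. The main step is a coupling for bounded measurable drifts, whose error is deterministic and does not depend on the observation. We complement the upper bounds with lower bounds of the same order.

We first recall the distances that we use.

\subsection{Generalities on Wasserstein distances}
Let $\mu,\nu$ be probability measures on a separable Banach space. We set
\[
d_{W,1}(\mu,\nu):=\inf \bbE\|X-Y\|,\qquad d_{W,\infty}(\mu,\nu):=\inf\,\operatorname{ess\,sup}\|X-Y\|,
\]
where the infima run over all couplings $X\sim\mu$, $Y\sim\nu$. Clearly $d_{W,1}\le d_{W,\infty}$, and a bound on $d_{W,\infty}$ controls the Wasserstein distances of all orders. By Kantorovich duality, $d_{W,1}(\mu,\nu)$ is the supremum of $|\mu(F)-\nu(F)|$ over bounded $1$-Lipschitz functions $F$. Both distances are lower semicontinuous under weak convergence.

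\subsection{Outline of the method}
The argument rests on three observations.
\begin{enumerate}[label=\Alph*),ref=\Alph*)]
\item\label{A} The density of the non-linear conditional law with respect to the linear one contains $b'$. Once the path between two given endpoints is integrated out, what remains is bounded in terms of $\|b\|_\infty$ alone, uniformly in the endpoints and in the observation. This is a version for bridges of an estimate of \citet{Davie}.
\item\label{B} Both laws can be sampled first on a coarse grid and then at successive midpoints, as in L\'evy's construction of Brownian motion and in the coupling of \citet{KMT}. By \ref{A}, each step compares a Gaussian vector with a controlled tilt of it. The errors do not accumulate along the grid, because the observation makes the linear model contractive, and they are summable over the dyadic scales.
\item\label{C} Truncating the drift changes the conditional law only by a constant factor on the paths that do not see the truncation. Together with \ref{B}, this is enough to treat unbounded drifts.
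\end{enumerate}

\subsection{A toy example: tilting a Gaussian vector}
We begin with the single step that is iterated in \ref{B}. For $\delta,\lambda\ge0$, let $\cC(\delta,\lambda)$ be the set of Borel functions $f=f_1+f_2$ on $\R^d$ such that $|f_1|\le\delta+\delta^2$ and $f_2$ is $\lambda$-Lipschitz. Note that $\cC(\delta,\lambda)+\cC(\delta',\lambda')\subseteq\cC(\delta+\delta',\lambda+\lambda')$. We write $\cN(m,s^2)$ for the Gaussian law on $\R^d$ with mean $m$ and covariance $s^2\,\mathrm{Id}$.

\begin{lemma}\label{lem:tilt}
Let $f\in\cC(\delta,\lambda)$ and let $\nu\propto\e^f\cN(m,s^2)$ be a probability measure. Then
\[
\Big|\int x\,\nu(\De x)-m\Big|\le2\lambda s^2+4\delta s,\qquad d_{W,\infty}\big(\nu,\cN(m,s^2)\big)\le2\lambda s^2+8\delta s .
\]
\end{lemma}
\begin{proof}
By scaling it suffices to treat $\cN:=\cN(0,1)$. Let $u^2/2$ be the relative entropy of $\nu$ with respect to $\cN$. Pinsker's inequality gives $\|\nu-\cN\|_{L^1}\le u\wedge2$, and the inequality of \citet{Tal} gives $d_{W,1}(\nu,\cN)\le u$. Hence, by Jensen's inequality,
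\[
\frac{u^2}2=\nu(f)-\log\cN(\e^f)\le\nu(f)-\cN(f)\le(\lambda+\delta)u+2\delta^2 .
\]
Thus $u\le2\lambda+4\delta$, which proves the first bound.

For the second we use the drift of \citet{Fol}. Let $(w_t)_{t\in[0,1]}$ have density proportional to $\e^{f(w_1)}$ with respect to the Wiener measure, so that $w_1\sim\nu$. Then $w_t-\int_0^ta(r,w_r)\De r$ is a Brownian motion, where
\[
a(r,x):=\nabla_x\log\int\e^f\,\De\cN(x,1-r).
\]
The vector $(1-r)a(r,x)$ is the displacement of the mean when $\cN(x,1-r)$ is tilted by $\e^f$. By the first bound $|a(r,x)|\le2\lambda+4\delta(1-r)^{-1/2}$, and we conclude by integrating over $[0,1]$.
\end{proof}
The coupling just constructed is explicit, and depends measurably on any parameter entering $f$, $m$ or $s$.

\medskip
\paragraph{Structure of the paper.} The results are stated in Subsection~\ref{subsec:setup}. Subsections~\ref{subsec:linear} and~\ref{subsec:nonlinear} collect facts about the two filters, and the rest of Section~\ref{sec:filtering} proves the upper bounds. Section~\ref{sec:lower} contains the lower bounds. A tail estimate is deferred to Appendix~\ref{app:tail}.

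\section*{Notation}
We write $\Omega$ for the space of continuous paths on $[0,T]$ vanishing at $0$, $\|\cdot\|$ for its supremum norm and $\bbW$ for the Wiener measure on it. The symbol $\propto$ means equality up to a positive factor. Unless otherwise stated, $c$ and $C$ are positive absolute constants that may change from line to line. Subscripts, as in $C_\kappa$, indicate dependence on a parameter.

\section{Filtering problem}\label{sec:filtering}
\subsection{Setup and main results}\label{subsec:setup}

\paragraph{The model.} Fix $T>0$ and $\alpha\ge0$; the sign of $\alpha$ can be absorbed in the observation. Let $b:\R\to\R$ be Borel and locally bounded. The signal $X$ and the observation $Z$ solve
\begin{equation}\label{eq:model}
\De X_t=b(X_t)\De t+\De V_t,\qquad \De Z_t=\alpha X_t\De t+\De U_t,\qquad X_0=Z_0=0,
\end{equation}
with $U,V$ independent Brownian motions. Put $\cE_b:=\exp(\int_0^Tb(X_t)\De X_t-\frac12\int_0^Tb(X_t)^2\De t)$. By the formulas of Girsanov and Bayes, the law of $X$ given $Z=z$ is
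\begin{equation}\label{eq:bayes}
\De P^b_z\propto\cE_b\,\exp\Big(\alpha\int_0^T(z_T-z_t)\De X_t-\frac{\alpha^2}2\int_0^TX_t^2\De t\Big)\De\bbW .
\end{equation}
We take \eqref{eq:bayes} as the definition of $P^b_z$ whenever the right-hand side has finite mass, and call such a $z\in\Omega$ \emph{admissible}. Almost every $z$ is admissible if the signal does not explode, and every $z$ is admissible if $b$ is bounded. The \emph{linear filter} $P_z$ is the measure \eqref{eq:bayes} with $b=0$.

\medskip
\paragraph{Notation.} The law $P_z$ is Gaussian. We denote its mean by $\varphi$ and its covariance by $\sigma_{s,t}$, and we let $\sigma_t:=\sigma_{t,t}$. Both are explicit, and $\varphi$ is of class $C^1$ (see Subsection~\ref{subsec:linear}). We set
\[
\tau:=T\wedge\frac1\alpha,\qquad \ell_T:=\sqrt{\tau\log(\e T/\tau)},\qquad\omega(r):=\sup_{|x|\le r}|b(x)| .
\]
When $b$ is differentiable, $B$ is a primitive of $b$ and $\beta:=(b'+b^2)/2$.

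\medskip
\paragraph{Main results.} All the bounds for measurable drifts derive from the following one.

\begin{theorem}\label{thm:bounded}
Let $b$ be bounded and Borel. For all $T$, $\alpha$ and $z\in\Omega$,
\[
d_{W,\infty}(P^b_z,P_z)\le550\,\tau\,\|b\|_\infty .
\]
The same holds with constant $550\sqrt d$ when $X$ and $Z$ take values in $\R^d$ and $b$ is the gradient of a Lipschitz function.
\end{theorem}

The next bound needs no assumption on the growth of $b$.

\begin{theorem}\label{thm:general}
Let $b$ be locally bounded and Borel. For every admissible $z$,
\[
d_{W,1}(P^b_z,P_z)\le C\tau\Big\{E_{P_z}\big[\omega(\|\varphi\|+8\|X-\varphi\|)\big]+E_{P^b_z}\big[\omega(\|\varphi\|+8\|X-\varphi\|)\big]\Big\}.
\]
\end{theorem}

To eliminate $P_z^b$ from the right-hand side we use the condition
\begin{equation}\label{eq:onesided}
\omega(\sqrt\tau)\le\frac\kappa{\sqrt\tau},\qquad b(x)\sgn(x)\le\kappa\Big(\frac1{\sqrt\tau}+\frac{|x|}\tau\Big)\quad\text{for all }x\in\R .
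\end{equation}
This is the usual non-explosion condition, written in the natural units of the problem. Any locally bounded $b$ with $\sup_x xb(x)/(1+x^2)<\infty$ satisfies it, with $\kappa$ depending only on $b$ and on an upper bound for $\tau$. It covers all drifts of linear growth, as well as confining drifts such as $x-x^3$.

\begin{theorem}\label{thm:explicit}
Let $b$ be Borel. In both of the following cases every $z\in\Omega$ is admissible.
\begin{enumerate}[label=(\alph*)]
\item If $|b(x)|\le A_0+A_1|x|^\theta$ with $\theta\in[0,1)$, then
\[
d_{W,1}(P^b_z,P_z)\le C\tau\big\{A_0+A_1(\|\varphi\|+\ell_T)^\theta\big\}+(C\tau A_1)^{1/(1-\theta)} .
\]
\item If $b$ is locally bounded and satisfies \eqref{eq:onesided}, then, with $\Lambda:=\|\varphi\|+\tau\|\dot\varphi\|+\ell_T$,
\[
d_{W,1}(P^b_z,P_z)\le C_\kappa\tau\int_0^\infty\omega\big(C_\kappa\Lambda+C_\kappa\sqrt{\tau u}\big)\e^{-u}\De u .
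\]
In particular, if also $|b(x)|\le A_0+A_1|x|^\theta$ for some $\theta\ge0$, then $d_{W,1}(P^b_z,P_z)\le C_{\kappa,\theta}\,\tau(A_0+A_1\Lambda^\theta)$.
\end{enumerate}
\end{theorem}

Drifts satisfying \eqref{eq:smooth} fall under (a) with $\theta=1-\gamma$. For them smoothness gives a further gain.

\begin{theorem}\label{thm:smooth}
Let $b\in C^2(\R)$ satisfy \eqref{eq:smooth}, and put
\[
\Theta_t(X):=\sigma_{t,T}\,b(X_T)-\int_0^T\sigma_{s,t}\,\beta'(X_s)\De s .
\]
For every $z\in\Omega$ we have $d_{W,1}(P^b_z,P_z)\le E_{P^b_z}\|\Theta\|$, and
\[
d_{W,1}(P^b_z,P_z)\le C'\tau\begin{cases}1+|\varphi_T|^{1-\gamma}&\text{if }\gamma\ge1/2,\\ 1+|\varphi_T|^{1-\gamma}+(\|\varphi\|+\ell_T)^{1-2\gamma}&\text{if }\gamma<1/2,\end{cases}
\]
where $C'$ depends only on $\gamma,K,M,b(0)$ and on an upper bound for $\tau$.
\end{theorem}

\begin{remark}[Comparison with \citet{CCC}]
Their two theorems are obtained by estimating
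\[
E_{P_z}\|X-\varphi\|^2\cdot E_{P^b_z}\Big[|b(X_T)|+\int_0^T|\beta'(X_s)|\De s\Big].
\]
Since $0\le\sigma_{s,t}\le\sigma_T\le E_{P_z}\|X-\varphi\|^2$, the quantity $E_{P^b_z}\|\Theta\|$ never exceeds either of their bounds. For fixed $\alpha>0$, the dependence on the horizon drops from at least $T\log T$ to a constant if $\gamma\ge1/2$, and to $(\log T)^{1/2-\gamma}$ if $\gamma<1/2$.
\end{remark}

\begin{remark}[The bounds are sharp]
If $b\equiv L>0$, then $\cE_b\propto\e^{LX_T}$ and $P^b_z$ is the translate of $P_z$ by $L\sigma_{\cdot,T}$. Both distances then equal $L\sigma_T\ge\tanh(1)\,\tau L$. So Theorem~\ref{thm:bounded} is optimal up to the constant, for all $T$, $\alpha$ and $z$. Section~\ref{sec:lower} shows that the power $\theta$ in Theorem~\ref{thm:explicit} and all the powers in Theorem~\ref{thm:smooth} are optimal, and that Theorem~\ref{thm:bounded} fails for non-gradient drifts in the plane.

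We do not determine the best constant in Theorem~\ref{thm:bounded}. The optimality of Theorem~\ref{thm:explicit} is in the worst case over observations with a given $\Lambda$, in the range $\tau(A_0+A_1\Lambda^\theta)\le C\Lambda$. We do not know whether the term $\ell_T^\theta$ can be reduced for non-smooth drifts when $0<\theta<1$ and $\|\varphi\|\ll\ell_T$.
\end{remark}

\paragraph{Outline of the proof.} Theorem~\ref{thm:bounded} combines Lemma~\ref{lem:tilt} with observations \ref{A} and \ref{B}. Theorem~\ref{thm:general} follows from it through \ref{C}, and Theorem~\ref{thm:explicit} needs in addition a tail estimate for $P^b_z$. Theorem~\ref{thm:smooth} is independent of the others: it starts from the Stein identity of \citet{CCC} and keeps the decay of the covariance.

\subsection{Linear filter}\label{subsec:linear}
The facts in this subsection are classical, see for instance \citet{HSVW}. They hold coordinatewise in $\R^d$, and formulas for $\alpha=0$ are understood as limits. Let $\De\Gamma\propto\exp(-\frac{\alpha^2}2\int_0^T|\xi_t|^2\De t)\De\bbW$. By the Cameron--Martin formula, $P_z$ is the law of $\varphi+\xi$ with $\xi\sim\Gamma$, where
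\begin{equation}\label{eq:mean}
\varphi_0=0,\qquad\dot\varphi_t=\alpha(z_T-z_t)-\alpha^2\int_t^T\varphi_s\De s .
\end{equation}
The map $z\mapsto\varphi$ is continuous from $\Omega$ to $C^1$. If $\alpha>0$, every $C^1$ path with $\varphi_0=\dot\varphi_T=0$ arises from some $z$. For $s\le t$,
\begin{equation}\label{eq:cov}
\sigma_{s,t}=\frac{\sinh(\alpha s)\cosh(\alpha(T-t))}{\alpha\cosh(\alpha T)} .
\end{equation}
Consequently $0\le\sigma_{s,t}\le\sigma_T=\tanh(\alpha T)/\alpha\le\tau$ and $\int_0^T\sigma_{s,t}\De s\le\tau^2$ for all $t$. In dimension one we also have $E_\Gamma|\xi_t-\xi_s|^2\le|t-s|$, so Dudley's bound and Gaussian concentration give
\begin{equation}\label{eq:sup}
E_\Gamma\|\xi\|\le C\ell_T,\qquad\Gamma\big(\|\xi\|>C\ell_T+\sqrt{2\tau u}\big)\le\e^{-u}\quad(u\ge0).
\end{equation}

\paragraph{Transitions and bridges.} Put $\zeta(h):=\alpha\coth(\alpha h)$, so that $\alpha\vee h^{-1}\le\zeta(h)\le\alpha+h^{-1}$. Under $\Gamma$ the process $\xi$ is Markov. Given $\xi_t=x$, the law of $\xi_{t+h}$ is $\cN(rx,s^2)$ with
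\begin{equation}\label{eq:transition}
0\le r\le\frac1{\cosh(\alpha h)},\qquad s^{-2}=\zeta(h)+\alpha\tanh(\alpha(T-t-h)).
\end{equation}
Given its values at the ends of an interval of length $h$, the path on that interval is a smooth deterministic function plus an Ornstein--Uhlenbeck bridge $(\eta_t)_{t\in[0,h]}$ from $0$ to $0$. The law of $\eta$ is invariant under time reversal, and for a Brownian motion $W$
\begin{equation}\label{eq:bridge}
\De\eta_t=-\zeta(h-t)\eta_t\De t+\De W_t,\qquad\eta_t\sim\cN(0,s_t^2),\quad s_t^{-2}=\zeta(t)+\zeta(h-t).
\end{equation}
Finally, given $\xi_{t-\epsilon}=x$ and $\xi_{t+\epsilon}=y$, the law of $\xi_t$ is
\begin{equation}\label{eq:midpoint}
\cN\Big(\frac{x+y}{2\cosh(\alpha\epsilon)},\frac1{2\zeta(\epsilon)}\Big),\qquad\text{and}\quad\frac1{2\zeta(\epsilon)}\le\frac\epsilon2 .
\end{equation}

\paragraph{Scaling.} Replace $X_t$ and $z_t$ by $\tau^{-1/2}X_{\tau t}$ and $\tau^{-1/2}z_{\tau t}$. This turns $(T,\alpha,b)$ into $(T/\tau,\alpha\tau,\sqrt\tau\,b(\sqrt\tau\,\cdot))$. It divides the distances, $\ell_T$ and $\Lambda$ by $\sqrt\tau$, and it preserves $\kappa$ in \eqref{eq:onesided}. Theorems~\ref{thm:bounded}--\ref{thm:explicit} are invariant under this change. When convenient we may thus assume $\tau=1$, that is,
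\begin{equation}\label{eq:normal}
\alpha=1\text{ and }T\ge1,\qquad\text{or}\qquad\alpha<1\text{ and }T=1 .
\end{equation}

\subsection{Non-linear filter}\label{subsec:nonlinear}
In this subsection and the next we work in $\R^d$. If $b=\nabla B$ is of class $C^1$ and $\beta:=(\dive b+|b|^2)/2$, then It\^o's formula gives
\begin{equation}\label{eq:density}
\De P^b_z\propto\exp\Big(B(X_T)-\int_0^T\beta(X_t)\De t\Big)\De P_z .
\end{equation}
The following lemma reduces matters to smooth data.

\begin{lemma}\label{lem:approx}
If $b_n\to b$ almost everywhere, $\sup_n\|b_n\|_\infty<\infty$ and $z_n\to z$ in $\Omega$, then $P^{b_n}_{z_n}\to P^b_z$ in total variation.
\end{lemma}
\begin{proof}
By the It\^o isometry the unnormalised densities in \eqref{eq:bayes} converge in $\bbW$-probability. They are bounded in $L^2(\bbW)$, because the stochastic integrands are uniformly bounded. Hence they converge in $L^1(\bbW)$.
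\end{proof}

We now make observation \ref{A} precise. The time-reversal argument is the one by which \citet{Sha} proved the estimate of \citet{Davie} for Brownian motion.

\begin{lemma}\label{lem:davie}
Let $\alpha\le1$, $h\le4$, and let $\eta$ be as in \eqref{eq:bridge}. If $b$ is smooth with $|b|\le L$, then for every $\psi\in C^1([0,h];\R^d)$
\[
\Big|\log\bbE\exp\Big(-\int_0^h\beta(\psi_t+\eta_t)\De t\Big)\Big|\le\delta+\delta^2,\qquad\delta:=4L\sqrt{dh}.
\]
\end{lemma}
\begin{proof}
Put $c_t:=b(\psi_t+\eta_t)$. The quadratic covariation of $c$ and $\eta$, summed over the coordinates, is $\int_0^h\dive b(\psi_t+\eta_t)\De t$. It is also the limit of the right-point Riemann sums for $\int c\cdot\De\eta$ minus that of the left-point sums. By \eqref{eq:bridge}, the left-point sums converge to $\cM-\int_0^h\zeta(h-t)c_t\cdot\eta_t\De t$, where $\cM:=\int_0^hc_t\cdot\De W_t$. The right-point sums are the negatives of the left-point sums of the reversed processes. They therefore converge to $-\widehat\cM+\int_0^h\zeta(t)c_t\cdot\eta_t\De t$, where $\widehat\cM$ is an It\^o integral in the reversed filtration with integrand bounded by $L$. Thus $I:=\int_0^h\beta(\psi_t+\eta_t)\De t$ satisfies
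\[
|2I+\cM+\widehat\cM|\le LJ+L^2h,\qquad J:=\int_0^hs_t^{-2}|\eta_t|\De t .
\]
For $u\in\R$, both $\bbE\e^{u\cM}$ and $\bbE\e^{u\widehat\cM}$ are at most $\e^{u^2L^2h/2}$. Next,
\[
\bar J:=\int_0^hs_t^{-1}\De t\le\int_0^h\Big(\frac1t+\frac1{h-t}+2\Big)^{1/2}\De t\le\pi\sqrt h+\sqrt2\,h\le6\sqrt h .
\]
Let $G\sim\cN(0,1)$. Jensen's inequality for the probability measure $\De t/(\bar Js_t)$ and Gaussian concentration give, for $u\ge0$,
\[
\bbE\e^{uJ}\le\bbE\e^{u\bar J|G|}\le\exp\big(6u\sqrt{dh}+18u^2h\big).
\]
By H\"older's inequality with three equal exponents,
\[
\log\bbE\e^{\pm I}\le\tfrac12L^2h+\tfrac34L^2h+3L\sqrt{dh}+\tfrac{27}2L^2h\le\delta+\delta^2 .
\]
The lower bound follows from $\bbE\e^{-I}\ge1/\bbE\e^{I}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}
Assume \eqref{eq:normal} and let $L:=\|b\|_\infty$. Write $b=\nabla B$ with $B$ an $L$-Lipschitz function, which is always possible for $d=1$. By mollification, Lemma~\ref{lem:approx} and lower semicontinuity, we may assume that $B$ is smooth. Let $\mu$ be the law of $X-\varphi$ under $P^b_z$. We have to couple $\mu$ and $\Gamma$.

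For $s<t$ define
\[
\Phi_{s,t}(x,y):=\log E_\Gamma\Big[\exp\Big(-\int_s^t\beta(\varphi_r+\xi_r)\De r\Big)\,\Big|\,\xi_s=x,\ \xi_t=y\Big].
\]
Lemma~\ref{lem:davie} shows that for $t-s\le4$ and all $x,y$
\begin{equation}\label{eq:Phi}
|\Phi_{s,t}(x,y)|\le\delta+\delta^2,\qquad\delta=4L\sqrt{d(t-s)} .
\end{equation}
Consider any grid $0=t_0<\dots<t_n=T$. By \eqref{eq:density} and the Markov property, the marginal of $\mu$ on the grid has, with respect to that of $\Gamma$, a density proportional to
\begin{equation}\label{eq:grid}
\exp\Big(B(\varphi_T+x_n)+\sum_{k<n}\Phi_{t_k,t_{k+1}}(x_k,x_{k+1})\Big).
\end{equation}

\paragraph{The coarse grid.} Take $N:=1\vee\lfloor T/2\rfloor$, $h:=T/N\in[1,4)$ and $t_k:=kh$. Let $\cN(r_kx,s_k^2)$ be the transition of $\Gamma$ from $t_k$ to $t_{k+1}$. By \eqref{eq:transition} and \eqref{eq:normal} we have $1/3\le s_k^2\le1$. If $N\ge2$, then $\alpha=1$ and $h\ge2$, so that $r_k\le1/\cosh2<1/3$. Define $g_N(x):=B(\varphi_T+x)$ and, backwards in $k$,
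\[
\e^{g_k(x)}:=\int\exp\big(\Phi_{t_k,t_{k+1}}(x,y)+g_{k+1}(y)\big)\,\cN(r_kx,s_k^2)(\De y).
\]
By \eqref{eq:grid}, under $\mu$ the sequence $(\xi_{t_k})$ is a Markov chain, whose kernel is the measure under the integral sign, normalised.

Let $\delta_0:=8L\sqrt d$. We claim that $g_k\in\cC(\delta_0,7\delta_0)$ for $1\le k\le N$. This is clear for $k=N$. Assume it for $k+1$, and let $\tilde g(m):=\log\int\e^{g_{k+1}}\De\cN(m,s_k^2)$. The vector $s_k^2\nabla\tilde g(m)$ is the displacement of the mean under the tilt $\e^{g_{k+1}}$, so Lemma~\ref{lem:tilt} gives
\[
|\nabla\tilde g|\le14\delta_0+4\sqrt3\,\delta_0\le21\delta_0 .
\]
Hence $x\mapsto\tilde g(r_kx)$ is $7\delta_0$-Lipschitz. By \eqref{eq:Phi} it differs from $g_k$ by at most $\delta_0+\delta_0^2$, and the claim follows.

Each kernel of the chain is therefore a tilt of $\cN(r_kx,s_k^2)$ by a function in $\cC(2\delta_0,7\delta_0)$. By Lemma~\ref{lem:tilt} it lies within $d_{W,\infty}$-distance $30\delta_0$ of that Gaussian law. We can thus construct successively the chain $(x_k)$ and independent standard Gaussian vectors $(G_k)$ such that
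\[
|x_{k+1}-r_kx_k-s_kG_k|\le30\delta_0,\qquad x_0=0 .
\]
Put $y_0:=0$ and $y_{k+1}:=r_ky_k+s_kG_k$. Then $(y_k)$ has the marginal law of $\Gamma$, and $|x_{k+1}-y_{k+1}|\le\frac13|x_k-y_k|+30\delta_0$. Consequently
\begin{equation}\label{eq:coarse}
\max_k|x_k-y_k|\le45\delta_0=360L\sqrt d .
\end{equation}

\paragraph{The midpoints.} Suppose that the marginals on the grid of mesh $2\epsilon$ have been coupled, where $\epsilon=h2^{-n}$ and $n\ge1$. Given the values on this grid, the values at the midpoints are independent under $\Gamma$ and, by \eqref{eq:grid}, also under $\mu$. Under $\Gamma$ the value at the midpoint $t$ has the law \eqref{eq:midpoint}. Under $\mu$ this law is tilted by
\[
\Phi_{t-\epsilon,t}(x,\cdot)+\Phi_{t,t+\epsilon}(\cdot,y)\in\cC\big(8L\sqrt{d\epsilon},0\big),
\]
where $x,y$ are the neighbouring values. By Lemma~\ref{lem:tilt}, the tilt moves it by at most $64L\sqrt{d\epsilon}\sqrt{\epsilon/2}\le46L\sqrt d\,\epsilon$ in $d_{W,\infty}$.

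We sample the midpoints of the two paths with the same Gaussian vectors, as above. The mean in \eqref{eq:midpoint} is $1$-Lipschitz in $(x,y)$ for the maximum norm. So the largest discrepancy between the two paths increases by at most $46L\sqrt d\,\epsilon$ at this step.

Iterating, we obtain a coupling at all dyadic times. Since $\sum_{n\ge1}h2^{-n}\le4$, its error is at most $(360+184)L\sqrt d$. Both laws are carried by continuous paths, so the coupling and the bound extend to $[0,T]$.\qed

\subsection{Proof of Theorem~\ref{thm:general}}
From now on $d=1$. Observation \ref{C} is formalised by the following lemma.

\begin{lemma}\label{lem:local}
Let $\mu$ be a probability measure on $\Omega$ and $D:(0,\infty)\to[0,\infty)$ be non-decreasing. Assume that for each $R>0$ there is a probability measure $\mu_R$ such that $d_{W,\infty}(\mu_R,\Gamma)\le D(R)$ and $\mu_R\propto\mu$ on $\{\|\xi\|\le R\}$. Then $d_{W,1}(\mu,\Gamma)\le C(\cD+\cR)$, where
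\[
\cD:=E_\Gamma\big[D(8\|\xi\|)\big],\qquad\cR:=E_\mu\big[\|\xi\|\,\IND_{\{\|\xi\|\le8D(2\|\xi\|)\}}\big].
\]
\end{lemma}
\begin{proof}
Choose $q>0$ with $\Gamma(\|\xi\|>q)\le1/5\le\Gamma(\|\xi\|\ge q)$. For $j\ge0$ put $R_j:=2^{j+3}q$, $\nu_j:=\mu_{R_j}$ and $p_j:=\Gamma(\|\xi\|>R_j/4)$. The inequality of \citet{Fer} states that for $0<s<t$
\[
\Gamma(\|\xi\|\le s)\,\Gamma(\|\xi\|>t)\le\Gamma\big(\|\xi\|>(t-s)/\sqrt2\big)^2 .
\]
With $s=R_j/8$ and $t=R_j/2$ it gives $p_{j+1}\le\frac54p_j^2\le p_j/4$. In particular $p_j\le2(p_j-p_{j+1})$, and we deduce
\begin{equation}\label{eq:sums}
D(R_0)\le5\cD,\qquad\sum_{j\ge0}D(R_{j+1})p_j\le2\cD,\qquad\sum_{i\ge j}R_ip_i\le2R_jp_j .
\end{equation}

Call $i$ \emph{good} if $D(R_i)\le R_i/8$, and \emph{bad} otherwise. If $i$ is good, then
\[
\mu(R_i/2<\|\xi\|\le R_i)\le\nu_i\big(\|\xi\|>R_i/2\,\big|\,\|\xi\|\le R_i\big)\le\nu_i(\|\xi\|>R_i/2)\le p_i .
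\]
If $i$ is bad, then $\|\xi\|\le8D(2\|\xi\|)$ whenever $R_i/2<\|\xi\|\le R_i$. Summing over these shells, we get for every $j$
\begin{equation}\label{eq:shell}
E_\mu\big[\|\xi\|;\|\xi\|>R_j/2\big]\le\cR+2R_jp_j,\qquad E_\Gamma\big[\|\xi\|;\|\xi\|>R_j/4\big]\le R_jp_j .
\end{equation}
If $0$ is bad, then $R_0\le40\cD$. In this case $d_{W,1}(\mu,\Gamma)\le E_\mu\|\xi\|+E_\Gamma\|\xi\|\le\cR+CR_0$, and we are done.

Assume that $0$ is good, and let $F$ be bounded and $1$-Lipschitz. For a good $j$ set
\[
\chi_j:=1\wedge(2-2\|\xi\|/R_j)_+,\qquad m_j:=\frac{\mu(F\chi_j)}{\mu(\chi_j)},\qquad H_j:=(F-m_j)(1-\chi_j).
\]
Here $\mu(\chi_j)>0$ because $\nu_j(\chi_j)\ge1-p_j$. On $\{\|\xi\|\le R_j\}$ we have $|F-m_j|\le2R_j$. Hence $H_j$ is $5$-Lipschitz, and it vanishes on $\{\|\xi\|\le R_j/2\}$. The measures $\mu,\nu_j,\nu_{j+1}$ are proportional on the support of $\chi_j$, so $(F-m_j)\chi_j$ has zero integral against each of them. When comparing two of these measures we may therefore replace $F$ by $H_j$.

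If $j+1$ is good too, we couple $\nu_j$ and $\nu_{j+1}$ to $\Gamma$ within distance $D(R_{j+1})\le R_j/4$. Unless the Gaussian path has norm above $R_j/4$, the function $H_j$ vanishes on both coupled paths. Thus
\[
|\nu_{j+1}(F)-\nu_j(F)|\le10D(R_{j+1})p_j .
\]
If $j+1$ is bad, then $R_j\le4D(R_{j+1})$. Using $|H_j|\le5(\|\xi\|-R_j/2)_+$ and \eqref{eq:shell}, we find
\[
|\mu(F)-\nu_j(F)|\le\mu(|H_j|)+\nu_j(|H_j|)\le5\cR+15R_jp_j\le5\cR+60D(R_{j+1})p_j .
\]
If all indices are good, then $|\mu(F)-\nu_j(F)|\le2\sup|F|\,\{\mu(\|\xi\|>R_j/2)+p_j\}\to0$.

Starting from $|\nu_0(F)-\Gamma(F)|\le D(R_0)$, we add these estimates up to the first bad index, if there is one. By \eqref{eq:sums} the total is at most $C(\cD+\cR)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $b_R(x):=b(x)\IND_{\{|x|\le\|\varphi\|+R\}}$. Let $\mu$ and $\mu_R$ be the laws of $X-\varphi$ under $P^b_z$ and $P^{b_R}_z$. On $\{\|X-\varphi\|\le R\}$ we have $\cE_b=\cE_{b_R}$ almost surely. By Theorem~\ref{thm:bounded}, Lemma~\ref{lem:local} applies with
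\begin{equation}\label{eq:D}
D(R):=550\,\tau\,\omega(\|\varphi\|+R).
\end{equation}
The conclusion follows from $\cR\le8E_\mu[D(2\|\xi\|)]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}
We need the following tail estimate, whose proof is in Appendix~\ref{app:tail}.

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:normal}, and let $b$ be locally bounded, Borel and satisfy \eqref{eq:onesided}. Then every $z$ is admissible. Moreover there are $C_1,c_1>0$, depending only on $\kappa$, such that with $\Sigma:=\Lambda+\omega(C_1\Lambda)$
\[
P^b_z(\|X\|>r)\le\exp\big(C_1\Sigma^2-c_1r^2\big),\qquad r\ge0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
In both cases \eqref{eq:onesided} holds for some $\kappa$, so every $z$ is admissible.

(a) We use Lemma~\ref{lem:local} with $D$ as in \eqref{eq:D}. By \eqref{eq:sup} and Jensen's inequality, $\cD\le C\tau\{A_0+A_1(\|\varphi\|+\ell_T)^\theta\}$. If $r\le8D(2r)$, then $r\le C\tau(A_0+A_1\|\varphi\|^\theta)+C\tau A_1r^\theta$, and hence
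\[
r\le2C\tau(A_0+A_1\|\varphi\|^\theta)\vee(2C\tau A_1)^{1/(1-\theta)} .
\]
The right-hand side is thus a bound for $\cR$.

(b) Assume \eqref{eq:normal}. By Lemma~\ref{lem:tail} and \eqref{eq:sup}, the event $\{\|X\|>C_\kappa(\Sigma+\sqrt u)\}$ has probability at most $\e^{-u}$ under both $P^b_z$ and $P_z$. If $\omega(C_1\Lambda)\le\Lambda$, then $\Sigma\le2\Lambda$, and we insert this tail bound in Theorem~\ref{thm:general}. Otherwise
\[
d_{W,1}(P^b_z,P_z)\le E_{P^b_z}\|X\|+E_{P_z}\|X\|\le C_\kappa\Sigma\le2C_\kappa\,\omega(C_1\Lambda).
\]
The last assertion of the theorem follows from $\Lambda\ge\sqrt\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}
Integrating \eqref{eq:smooth} and using $\beta'=bb'+b''/2$, we get
\begin{equation}\label{eq:growth}
|b(x)|\le|b(0)|+\frac K{1-\gamma}|x|^{1-\gamma},\qquad|\beta'(x)|\le K|b(0)|+\frac M2+\frac{K^2}{1-\gamma}(1+|x|)^{1-2\gamma}.
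\end{equation}
The exponent in \eqref{eq:density} therefore grows subquadratically in $\|X\|$. So the density $\rho$ of $P^b_z$ with respect to $P_z$ and its Cameron--Martin gradient, which is $\rho\,\Theta$, have moments of all orders.

Let $F$ be a Lipschitz function of finitely many continuous linear functionals. The Gaussian covariance identity \citep[Section~2.9]{NP}, applied to $F$ and $\rho$, reads
\begin{equation}\label{eq:stein}
E_{P^b_z}[F]-E_{P_z}[F]=\int_0^1\bbE\Big[DF\big(\varphi+u(X-\varphi)+\sqrt{1-u^2}\,\xi\big)[\Theta(X)]\Big]\De u ,
\end{equation}
where $X\sim P^b_z$ and $\xi\sim\Gamma$ are independent. This is the Stein identity of \citet{CCC}, with their inner Gaussian expectation computed rather than bounded. If $F$ is $1$-Lipschitz, the right-hand side is at most $E_{P^b_z}\|\Theta\|$ in absolute value. A general $1$-Lipschitz function is handled by composing it with piecewise linear interpolation and passing to the limit. This proves the first bound.

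Write $w:=d_{W,1}(P^b_z,P_z)$, which is finite, and $p:=(1-2\gamma)_+$. By \eqref{eq:cov} we have $\|\Theta\|\le\tau|b(X_T)|+\tau^2\sup_s|\beta'(X_s)|$. The functions $|X_T|$ and $\|X\|$ are $1$-Lipschitz, so that
\[
E_{P^b_z}|X_T|\le|\varphi_T|+\sqrt\tau+w,\qquad E_{P^b_z}\|X\|\le\|\varphi\|+C\ell_T+w .
\]
Together with \eqref{eq:growth} and Jensen's inequality, this gives
\[
w\le C'\tau\big\{1+|\varphi_T|^{1-\gamma}+(\|\varphi\|+\ell_T)^p+w^{1-\gamma}\big\}.
\]
Either $C'\tau w^{1-\gamma}\le w/2$, and the last term can be absorbed, or $w\le(2C'\tau)^{1/\gamma}$. As $\gamma<1$, both cases give the second bound after enlarging $C'$.\qed

\section{Lower bounds}\label{sec:lower}
Throughout this section $w:=d_{W,1}(P^b_z,P_z)$. Taking $F(X)=X_t$ in \eqref{eq:stein} shows that, under \eqref{eq:smooth},
\begin{equation}\label{eq:lower}
w\ge\big|E_{P^b_z}[\Theta_t]\big|\qquad\text{for all }t\in[0,T].
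\end{equation}

\subsection{Growth of the drift}
\begin{prop}\label{prop:growth}
There is an absolute constant $c>0$ with the following property. Let $\alpha>0$, $r\ge\sqrt\tau/c$ and $0<L\le cr/\tau$. Then there are a smooth $b$ with $0\le b\le L\IND_{[r,\infty)}$ and a $z$ with $\|\varphi\|+\tau\|\dot\varphi\|=12r$ such that $w\ge\tau L/4$.
\end{prop}
\begin{proof}
Assume \eqref{eq:normal}. Choose $z$ so that $\varphi_t=4r\{1-(1-t)_+^2\}$. Let $b(x):=L\chi(x/r)$, where $\chi$ is a fixed smooth non-decreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $c$, Theorem~\ref{thm:bounded} gives $P^b_z(X_T\ge2r)\ge P_z(X_T\ge4r)=1/2$. Moreover $|\beta'|\le C(L^2/r+L/r^2)\le CcL$. By \eqref{eq:lower} with $t=T$, we have $w\ge\tanh(1)L/2-CcL\ge L/4$.
\end{proof}

For example, let $\alpha=1$, $T\ge1$, $\theta\in[0,1]$ and $r\ge C\ell_T$. By Theorem~\ref{thm:explicit}(b) and Proposition~\ref{prop:growth}, the supremum of $w$ over all Borel $b$ with $|b(x)|\le1+|x|^\theta$ and all $z$ with $\Lambda\le r$ lies between $cr^\theta$ and $Cr^\theta$.

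\subsection{Smooth drifts}
Let $\alpha=1$, $T\ge1$ and $\gamma\in(0,1)$. Fix a smooth $b\le0$ that vanishes on $(-\infty,0]$ and equals $-x^{1-\gamma}$ on $[1,\infty)$. It satisfies \eqref{eq:smooth}. In this subsection the constants depend on $b$, but not on $T$ or $z$.

\begin{prop}
For every $z$ we have $w\ge c(\varphi_T)_+^{1-\gamma}-C$. If $\gamma<1/2$, then also
\[
w\ge c\sup_t\int_0^T\sigma_{s,t}(\varphi_s)_+^{1-2\gamma}\De s-C,\qquad\text{and}\qquad w\ge c(\log T)^{1/2-\gamma}-C\quad\text{for }z=0 .
\]
\end{prop}
\begin{proof}
We have $\beta'\ge-C$, and $\beta'(x)\ge\frac12x_+^{1-2\gamma}-C$ if $\gamma<1/2$. Hence
\begin{equation}\label{eq:sign}
-\Theta_t\ge\sigma_{t,T}(X_T)_+^{1-\gamma}+\frac12\IND_{\{\gamma<1/2\}}\int_0^T\sigma_{s,t}(X_s)_+^{1-2\gamma}\De s-C .
\end{equation}
For $p\in(0,1)$, subadditivity gives $E_{P^b_z}(X_s)_+^p\ge(\varphi_s)_+^p-(2+w)$. The first two bounds now follow from \eqref{eq:lower}.

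Let $z=0$ and $\gamma<1/2$, and write $\ell:=\sqrt{\log T}$. It suffices to consider large $T$. Put
\[
l_k(X):=\int_k^{k+1}X_s\De s,\qquad F:=\max_{1\le k\le T-1}l_k .
\]
Under $\Gamma$, given the values at integer times, the $l_k$ are independent with a fixed positive variance. By Sudakov's inequality, concentration and \eqref{eq:sup}, there are $c_0,C_0>0$ such that $F\ge2c_0\ell$ and $\|\xi\|\le C_0\ell/2$ with $\Gamma$-probability tending to $1$. Theorem~\ref{thm:smooth} gives $w=o(\ell)$. So, with $X,\xi$ as in \eqref{eq:stein}, the event
\[
\mathcal G:=\big\{F(X)\ge c_0\ell,\ \|X\|\le C_0\ell,\ \|\xi\|\le C_0\ell\big\}
\]
has probability tending to $1$.

Let $k^*$ be the index that maximises $l_k(uX+\sqrt{1-u^2}\,\xi)$. The integrand in \eqref{eq:stein} is $l_{k^*}(\Theta)$. By \eqref{eq:cov}, $\sigma_{s,t}\ge c$ for $s,t\in[k^*,k^*+1]$, so \eqref{eq:sign} yields
\[
-l_{k^*}(\Theta)\ge c\int_{k^*}^{k^*+1}(X_s)_+^{1-2\gamma}\De s-C .
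\]
By maximality, $u\,l_{k^*}(X)\ge uF(X)-2\sqrt{1-u^2}\|\xi\|$. Hence there is $u_0<1$, independent of $T$, such that $l_{k^*}(X)\ge c_0\ell/2$ on $\mathcal G$ for all $u\ge u_0$. The last integral is then at least $(C_0\ell)^{-2\gamma}c_0\ell/2$, and it is always non-negative. Since $F$ is $1$-Lipschitz, \eqref{eq:stein} gives $w\ge c\ell^{1-2\gamma}-C$.
\end{proof}

\subsection{Non-gradient drifts}
\begin{prop}
Let $d=2$, $\alpha=T=1$ and $b(x_1,x_2)=(\tanh x_2,0)$. Then $\sup_zw=\infty$.
\end{prop}
\begin{proof}
For $v>0$ choose $z$ with $\varphi_t=(v(2t-t^2),0)$, and let $\mu_v$ be the law of $X-\varphi$ under $P^b_z$. Then
\[
\De\mu_v\propto\e^{v\Psi(\xi)}\cE_b(\xi)\,\De\Gamma,\qquad\Psi(\xi):=\int_0^12(1-t)\tanh(\xi^{(2)}_t)\De t .
\]
The measure $\cE_b\Gamma$ is equivalent to $\bbW$, so the essential supremum of $\Psi$ is $1$. On $\{\|\xi\|\le R\}$ we have $\Psi\le\tanh R<1$. Therefore $\mu_v(\|\xi\|\le R)\to0$ as $v\to\infty$, for every $R$.
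\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}
The proof combines Lyapunov functions with a local Harnack inequality. This is a continuous-time counterpart of the multiplicative drift and local Doeblin conditions of \citet{DFMP} and \citet{Whi}. Here all constants may depend on $\kappa$. Note that $\Lambda\ge1$ and $\e T\le\e^{\Lambda^2}$.

We use the parabolic Harnack inequality of \citet{AS} in the following form. There is an absolute constant $C_H$ such that, if $|p|,|q|\le1$ and $g\ge0$ solves $\partial_tg+\frac12g''+pg'+qg=0$ on $(-1,2)\times(-2,2)$, then
\begin{equation}\label{eq:harnack}
g(1,y)\le C_H\,g(0,x)\qquad\text{for }|x|,|y|\le1 .
\end{equation}

\paragraph{Reduction to smooth data.} Suppose that the lemma holds for smooth $z$ and smooth compactly supported $b$. Given a bounded $b$, average $b(ux)$ against a smooth density in $u\in(1-\epsilon,1)$, and multiply by a smooth cutoff vanishing near $0$ and near infinity. These operations preserve \eqref{eq:onesided} and do not increase $\omega$. By Lemma~\ref{lem:approx}, the estimate extends to bounded $b$ and all $z$, with a larger $C_1$.

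For general $b$ it then holds uniformly for $b_n:=b\IND_{[-n,n]}$, and $\cE_{b_n}=\cE_b$ on $\{\|X\|\le n\}$. Pick $r_0$ such that $P^{b_n}_z(\|X\|\le r_0)\ge1/2$ for all $n$. For $n\ge r_0$ we get $E_{P_z}[\cE_b;\|X\|\le n]\le2E_{P_z}[\cE_b;\|X\|\le r_0]<\infty$, so $z$ is admissible. Finally $P^b_z(\|X\|>r\mid\|X\|\le n)\le P^{b_n}_z(\|X\|>r)$, and we let $n\to\infty$. From now on $z$ is smooth and $b$ is smooth with compact support.

\medskip
\paragraph{Lyapunov functions.} Let $\bbE$ refer to the diffusion $\De X_t=(b(X_t)+\dot\varphi_t)\De t+\De W_t$ with $X_0=0$. Put
\[
v(t,x):=\dot\varphi_tb(x)-\frac{\alpha^2}2(x-\varphi_t)^2,\qquad Y_t:=\exp\int_0^tv(s,X_s)\De s,\qquad\cZ:=\bbE Y_T .
\]
By \eqref{eq:bayes}, \eqref{eq:mean} and Girsanov's theorem, $P^b_z(\cdot)=\bbE[Y_T;\,\cdot\,]/\cZ$. Define the operator $\cL f:=\partial_tf+\frac12f''+(b+\dot\varphi)f'+vf$, so that
\[
\e^{-\psi}\cL\e^\psi=\partial_t\psi+\tfrac12\psi''+\tfrac12\psi'^2+\dot\varphi\psi'+b\,(\psi'+\dot\varphi)-\tfrac{\alpha^2}2(x-\varphi)^2 .
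\]
Let $\epsilon_t:=1/(32+32\kappa)$ if $\alpha=1$, and $\epsilon_t:=\e^{-(9+4\kappa)t}$ if $\alpha<1$, in which case $T=1$. We consider
\[
f_0:=\exp\big(-(1+\kappa)x^2-2\Lambda\sqrt{1+x^2}\big),\qquad f_j:=\exp\big(j\epsilon_tx^2+2\Lambda\sqrt{1+x^2}\big),\quad j=1,2 .
\]
For $|x|\ge1$, the quantity $\psi'+\dot\varphi$ has the sign of $x$ when $\e^\psi=f_1,f_2$, and the opposite sign when $\e^\psi=f_0$. For $|x|\le1$ we have $|b|\le\kappa$. Hence \eqref{eq:onesided} gives
\begin{align*}
\cL f_j/f_j&\le\big(\dot\epsilon_t+8\epsilon_t^2+4\kappa\epsilon_t-\alpha^2/2\big)x^2+C\Lambda|x|+C\Lambda^2,\qquad j=1,2,\\
\cL f_0/f_0&\ge\big(2(1+\kappa)^2-2\kappa(1+\kappa)-1/2\big)x^2-C\Lambda|x|-C\Lambda^2 .
\end{align*}
The coefficient of $x^2$ is at most $-c$ in the first line and at least $1$ in the second. So there are $\lambda=C\Lambda^2$ and an interval $I=[-C\Lambda,C\Lambda]$ such that
\begin{equation}\label{eq:lyap}
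\cL f_0\ge-\lambda f_0,\qquad\cL f_j\le(-2\lambda+3\lambda\IND_I)f_j,\quad j=1,2 .
\end{equation}
Moreover $S:=\sup_{[0,T]\times I}f_2/f_0\le\e^{C\Lambda^2}$.

\medskip
\paragraph{Forward estimate.} Write $\pi_t(f):=\bbE[Y_tf(t,X_t)]$. By \eqref{eq:lyap} and It\^o's formula, $\e^{\lambda t}\pi_t(f_0)$ is non-decreasing. Using also localisation and Fatou's lemma,
\[
\e^{2\lambda t}\pi_t(f_2)\le S\pi_0(f_0)+3\lambda S\int_0^t\e^{2\lambda s}\pi_s(f_0)\De s\le3S\e^{2\lambda t}\pi_t(f_0).
\]
Choose $I'=[-C\Lambda,C\Lambda]\supseteq I$ so that $f_0\le1/(6S)$ outside $I'$. As $f_0\le1\le f_2$, we get $\pi_t(f_0)\le\pi_t(\IND_{I'})+\frac12\pi_t(f_0)$, that is, $\pi_t(f_0)\le2\pi_t(\IND_{I'})$.

Let $g(t,x):=\bbE[Y_T/Y_t\mid X_t=x]$. This is a bounded positive classical solution of $\cL g=0$ with $g(T,\cdot)=1$. Put $m_u:=\inf_{I'}g(u,\cdot)$. Since $\cZ=\pi_u(g)\ge m_u\pi_u(\IND_{I'})$, the previous bounds give
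\begin{equation}\label{eq:forward}
\pi_t(f_2)\,m_u\le6S\e^{\lambda(u-t)}\cZ\qquad\text{for }t\le u\le T .
\end{equation}

\paragraph{Backward estimate.} Put $N_s:=\sup_xg(s,x)/f_1(s,x)$ and $\bar m_u:=\sup_Ig(u,\cdot)$. By \eqref{eq:lyap}, the processes $\e^{-\lambda t}Y_tf_j(t,X_t)$, $j=1,2$, are supermartingales. Until $X$ enters $I$, so is $\e^{2\lambda t}Y_tf_1(t,X_t)$. We start from $(s,x)$ and stop either at a fixed time $u\ge s$, or at the entrance time of $I$ capped at $T$. Since $f_1\ge1$ and $Y_tg(t,X_t)$ is a martingale, we obtain
\begin{equation}\label{eq:backward}
N_s\le\e^{\lambda(u-s)}N_u,\qquad N_s\le\sup_{u\in[s,T]}\e^{-2\lambda(u-s)}\bar m_u .
\end{equation}

Take $C_1$ so large that $[-C_1\Lambda,C_1\Lambda]$ contains the $2$-neighbourhood of $I'$. On that neighbourhood $|b+\dot\varphi|\le n$ and $|v|\le n^2$, for an integer $n\le C\Sigma$ that we may choose larger than the length of $I'$. Let $2\le u\le T-1$. We join $(u-1,x)$ to $(u,y)$, where $x,y\in I'$, by $n^2$ equal steps. At each step we apply \eqref{eq:harnack}, after rescaling space by $n$ and time by $n^2$. This gives
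\[
\bar m_u\le C_H^{n^2}m_{u-1}\le\e^{C\Sigma^2}m_{u-1}.
\]
For $u>T-1$ we have instead $\bar m_u\le SN_u\le S\e^\lambda=S\e^\lambda m_T$.

Fix $t<T$ and let $t':=(t+2)\wedge T$. In both cases \eqref{eq:forward} yields $\pi_t(f_2)\bar m_u\le\e^{C\Sigma^2+\lambda(u-t)}\cZ$ for all $u\in[t',T]$. By \eqref{eq:backward}, first at $s=t'$ and then for earlier times,
\begin{equation}\label{eq:product}
\pi_t(f_2)\sup_{s\in[t,t']}N_s\le\e^{C\Sigma^2}\cZ .
\end{equation}

\paragraph{Conclusion.} Let $\varsigma$ be the first time $s\ge t$ at which $|X_s|\ge r$. For $|x|\ge r$ we have $f_1\le\e^{-cr^2}f_2$. By the strong Markov property and optional stopping,
\begin{align*}
\cZ\,P^b_z(\varsigma\le t')&=\bbE\big[Y_\varsigma\,g(\varsigma,X_\varsigma);\varsigma\le t'\big]\le\e^{-cr^2}\sup_{s\in[t,t']}N_s\;\bbE\big[Y_\varsigma f_2(\varsigma,X_\varsigma);\varsigma\le t'\big]\\
&\le\e^{2\lambda-cr^2}\pi_t(f_2)\sup_{s\in[t,t']}N_s\le\e^{C\Sigma^2-cr^2}\cZ,
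\end{align*}
where the last step is \eqref{eq:product}. We sum over $t=0,2,4,\dots$, which gives at most $\e T\le\e^{\Sigma^2}$ terms, and enlarge $C_1$.\qed

\end{document}
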